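# Sine, Airy and Pearcey limits of skew plane partitions from one explicit pair of contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okounkov and Reshetikhin showed that random skew plane partitions have incomplete beta (sine) correlations in the bulk, extended Airy correlations on the frozen boundary, and extended Pearcey correlations at its cusps. We give a short, self-contained proof for any number of corners. The derivative of the phase factors as a rational function of degree two times a function with positive imaginary part. The rational factor depends only on the critical point, and it supplies explicit integration contours for all three limits.

## 1. Introduction

### 1.1 The model

Let $\mu$ be a Young diagram in a box with $a$ rows and $b$ columns. A *skew plane partition* is an array of nonnegative integers $\pi_{ij}$ on the cells of the box outside $\mu$, weakly decreasing along rows and columns. Give it probability proportional to $q^{\sum\pi_{ij}}$. Put $\pi_{ij}=0$ for $j>b$, and let
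$$
\mathcal P=\{(j-i,\ \pi_{ij}+a-i):\ 1\le i\le a,\ \mu_i<j\le b+i\}.
$$
This is the set of horizontal lozenges of the associated tiling. Our point $(t,x)$ is the point $(t,h)$ of [OR07] with $x=h+t/2+a-1/2$.

The boundary of $\mu$ is a path of $a$ north and $b$ east steps, which we number $-a+1,\dots,b$. The north steps and the east steps form the sets of integers
$$
I=\bigcup_{j=1}^N(u_{j-1},v_j],\qquad J=\bigcup_{j=1}^N(v_j,u_j],\qquad u_0=-a,\quad u_N=b.
$$
Fix $U_0<V_1<U_1<\dots<V_N<U_N$. Let $q=e^{-r}$ with $r\downarrow0$, and assume $ru_j=U_j+O(r)$ and $rv_j=V_j+O(r)$.

Fix a macroscopic point $(\tau,\xi)$ with $U_0<\tau<U_N$, and set
$$
f(y)=\frac{\prod_{j=0}^N(1-ye^{-U_j})}{\prod_{j=1}^N(1-ye^{-V_j})},\qquad
F(z)=\frac{e^{-\xi}f(e^\tau z)}{1-z}.
$$
The equation $F(\zeta)=1$ is the critical point equation of [OR07], with the variable rescaled by $e^\tau$. As there, $(\tau,\xi)$ is

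- a *bulk point* if there is a root $\zeta$ with $\operatorname{Im}\zeta>0$;
- a *general point of the frozen boundary* if there is a real double root $\zeta\ne0,1$;
- a *cusp* if there is a real triple root $\zeta\ne0,1$.

Put $k=2,3,4$ in these three cases, and define $\kappa$ by
$$
\log F(\zeta e^u)=\kappa u^{k-1}+O(u^k).
$$
The boundary points with $\zeta=0,1,\infty$ are the turning points, which are outside the theorem of [OR07] as well.

### 1.2 The theorem

The incomplete beta kernel is
$$
B_\zeta(t,x)=\frac1{2\pi\mathrm i}\int_{\bar\zeta}^{\zeta}(1-w)^t\,w^{-x-1}\,dw,
$$
where the path crosses $(0,\infty)$ if $t\ge0$ and $(-\infty,0)$ if $t<0$. At $t=0$ it equals $|\zeta|^{-x}\sin(x\arg\zeta)/(\pi x)$, a conjugate of the sine kernel.

Let $L_\theta$ be the path formed by two rays, from $\infty e^{-\mathrm i\theta}$ through $0$ to $\infty e^{\mathrm i\theta}$. Put
$$
\begin{aligned}
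P_3(Z)&=Z^3/3,& C_3&=L_{\pi/3},& C_3'&=L_{2\pi/3},\\
P_4(Z)&=-Z^4/4,& C_4&=L_{\pi/2},& C_4'&=L_{3\pi/4}-L_{\pi/4},
\end{aligned}
$$
and
$$
\begin{aligned}
K_k(Y,X;Y',X')={}&\frac1{(2\pi\mathrm i)^2}\int_{C_k}\!dZ\int_{C_k'}\!dW\,
\frac{e^{P_k(Z)+YZ^2/2-XZ}}{e^{P_k(W)+Y'W^2/2-X'W}}\,\frac1{Z-W}\\
&-\frac{\mathbf 1_{Y>Y'}}{\sqrt{2\pi(Y-Y')}}\exp\Big(-\frac{(X-X')^2}{2(Y-Y')}\Big).
\end{aligned}\tag{1}
$$
Then $K_4$ is the extended Pearcey kernel [TW], up to transposition. The kernel $K_3$ is the contour integral form of the extended Airy kernel. It is a conjugate of the kernel of [PS] at time $-Y/2$ and position $X+Y^2/4$.

For $k=3$ let $\varepsilon$ be the real cube root of $r/\kappa$. For $k=4$ let $\varepsilon=(r/|\kappa|)^{1/4}$. Give a lattice point $(t,x)$ the scaled coordinates
$$
Y=-\frac{\zeta}{(1-\zeta)^2}\,\frac{\varepsilon^2\eta}{r},\qquad
X=\frac{\varepsilon}{r}\Big(rx-\xi-\log\frac{1-\zeta}{1-\zeta e^{-\eta}}\Big),\qquad \eta=rt-\tau. \tag{2}
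$$
Expanding the logarithm in $\eta$ gives the tangential shear used in [OR07] and, for $k=3$, the parabolic shift.

**Theorem 1 (Okounkov–Reshetikhin).** *Let $\mathbf x_i=(t_i,x_i)$, $1\le i\le n$, be distinct lattice points depending on $r$, with $r\mathbf x_i\to(\tau,\xi)$.*

*(a) At a bulk point, if the differences $\mathbf x_i-\mathbf x_j$ are fixed, then*
$$
\mathbb P(\mathbf x_1,\dots,\mathbf x_n\in\mathcal P)\to\det\big[B_\zeta(\mathbf x_i-\mathbf x_j)\big].
$$

*(b) At a general point of the frozen boundary ($k=3$) or a cusp ($k=4$), suppose that the scaled coordinates of $\mathbf x_i$ converge to $(Y_i,X_i)$, and that $t_i=t_j$ whenever $Y_i=Y_j$. Let $\mathcal P^*$ be $\mathcal P$ if $\zeta>0$ and its complement if $\zeta<0$. Then*
$$
|\varepsilon|^{-n}\,\mathbb P(\mathbf x_1,\dots,\mathbf x_n\in\mathcal P^*)\to\det\big[K_k(Y_i,X_i;Y_j,X_j)\big].
$$
*At a cusp with $\zeta>1$, each $(Y_i,X_i)$ on the right is replaced by $(-Y_i,-X_i)$.*

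The factor $|\varepsilon|^{-n}$ and the passage to holes are left implicit in [OR07]. Holes are needed for $\zeta<0$ because horizontal lozenges have density one there. The last sentence of the theorem accounts for the two directions in which a cusp can point.

### 1.3 Earlier proofs and what is new

For ordinary plane partitions, the bulk limit is due to [OR03] and the Airy limit to [FS]. Theorem 1 is from [OR07]. That proof derives a double contour integral from free fermions, locates the critical points of a dilogarithmic phase $S$, and moves the contours to the curves $\operatorname{Im}S=\mathrm{const}$. These curves depend on all the corners, and their global arrangement is presented through plots for $N=2$.

The extensions to other back walls [BMRT, M] count critical points by a continuity argument and then use the same saddle point method. Steepest descent is also used for the related Gelfand–Tsetlin models [P, DM]. In the general setting of [DM], constructing the contours for the Airy limit takes twelve cases. The exact formula has proofs without fermions [J, BR, A].

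The new ingredient here is Lemma 4, which replaces the global steepest descent analysis. For every inner shape and in all three regimes, the contours can be taken from the level curve through $\zeta$ of
$$
\operatorname{Re}z-|\zeta|^2\log|z|+|\zeta-1|^2\log|z-1| .
$$
In suitable coordinates this curve is a pair of straight lines. The proof needs no count of the critical points of $S$ and no tracing of its steepest descent curves. Nor does it matter where $\tau$ lies among the corners. The Airy and Pearcey limits then follow from a single computation.

Several ingredients are borrowed. Section 2 is the Eynard–Mehta argument [J, BR] with virtual particles [BFPS], included so that no form of the kernel has to be quoted. Lemma 3 is an elementary instance of the factorization of generalized Nevanlinna functions [DLLS]. Contours other than steepest ones are familiar for the deformed GUE [CP, NV], where they depend on the underlying measure. I have not found the present use of the factorization in the literature. The proof below uses only linear algebra and basic analysis.

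## 2. The exact kernel

In this section $(p_m)$ is any strictly increasing positive sequence, and a cube on the diagonal $j-i=t$ has weight $q_t=p_t/p_{t+1}$. A *site* is a pair of integers $(t,x)$ with $-a\le t\le b$ and $x\ge0$. It is *interior* if $-a<t<b$. Put
$$
R_t(z)=\frac{\prod_{m\in I,\,m\le t}(z-p_m)}{\prod_{m\in J,\,m>t}(z-p_m)},\qquad G_{(t,x)}(z)=z^{-x}R_t(z).
$$
For both kinds of step,
$$
R_t(z)=(z-p_t)R_{t-1}(z).\tag{3}
$$
Throughout, $\mathbf x=(s,x)$ and $\mathbf y=(t,y)$.

**Proposition 2.** *For distinct interior sites, $\mathbb P(\mathbf x_1,\dots,\mathbf x_n\in\mathcal P)=\det[K(\mathbf x_i,\mathbf x_j)]$, where*
$$
K(\mathbf x,\mathbf y)=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{G_{\mathbf x}(z)}{G_{\mathbf y}(w)}\,\frac{dz\,dw}{z(z-w)}.\tag{4}
$$
*The contours are counterclockwise circles with $p_s<|z|<p_{s+1}$ and $p_t<|w|<p_{t+1}$, and with $|z|>|w|$ if $s=t$.*

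*Proof. Step 1: the measure is a product of determinants.* Let $x_1>x_2>\cdots$ and $y_1>y_2>\cdots$ be the points of $\mathcal P$ at times $t-1$ and $t$. If $t\in I$, the second list is longer by one, and we append $-1$ to the first. Monotonicity of $\pi$ says that
$$
y_1>x_1\ge y_2>x_2\ge\cdots\quad(t\in I),\qquad x_1\ge y_1>x_2\ge y_2>\cdots\quad(t\in J).
$$
The indicators of these conditions are $\det[\mathbf 1_{y_j>x_i}]$ and $\det[\mathbf 1_{y_j\le x_i}]$. Indeed, the rows of each matrix have nested supports, so the determinant vanishes unless the matrix is triangular with unit diagonal. Set
$$
T_t(x,y)=p_t^{\,y-x-1}\mathbf 1_{y>x}\quad(t\in I),\qquad T_t(x,y)=-p_t^{\,y-x-1}\mathbf 1_{y\le x}\quad(t\in J).
$$
The probability of $\pi$ is then proportional to $\prod_t\det[T_t(x_i,y_j)]$.

*Step 2: the process is determinantal.* Call $(m-1,-1)$, $m\in I$, the *sources*, and $(b,0),\dots,(b,a-1)$ the *sinks*. A path starts at a source or a site and makes at least one step, visiting sites at consecutive times. Its weight is the product of the $T_t$ along it. Let $A,\Phi,T,\Psi$ be the matrices of total path weights from sources to sinks, sources to sites, sites to sites, and sites to sinks. The sums converge absolutely, since an intermediate site $(t,x)$ contributes the factor $q_t^x$.

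Let $g$ be a function supported on finitely many interior sites. Define $A_g$ like $A$, with an extra factor $1+g$ at each site visited. Repeated use of the Cauchy–Binet formula gives $\det A\ne0$ and
$$
\mathbb E\prod_{\mathbf y\in\mathcal P}(1+g(\mathbf y))=\frac{\det A_g}{\det A}.
$$
Regard $g$ as a diagonal matrix and restrict site indices to its support. Expanding the factors $1+g$ along each path gives $A_g=A+\Phi g(1-Tg)^{-1}\Psi$. The matrix $Tg$ is nilpotent, so $\det(1-Tg)=1$ and
$$
\frac{\det A_g}{\det A}=\det\big(1+(1-Tg)^{-1}\Psi A^{-1}\Phi g\big)=\det\big(1+(\Psi A^{-1}\Phi-T)g\big).
$$
Comparing coefficients in $g$ shows that $\mathcal P$ is determinantal with kernel $\Psi A^{-1}\Phi-T$.

*Step 3: the kernel is (4).* Fix $\mathbf x$. For any site $(t,y)$, let $\tilde K(t,y)$ be the integral (4) with the opposite rule $|z|<|w|$ when $s=t$. The residue at $w=z$ gives $\tilde K=K(\mathbf x,\cdot)-\delta_{\mathbf x}$. For $|w|<p_t$, summing a geometric series and using (3) gives
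$$
\sum_{y'\ge0}\frac{w^{y'}}{R_{t-1}(w)}\,T_t(y',y)=\frac{w^y-\mathbf 1_{t\in I}\,p_t^y}{R_t(w)}.
$$
Apply this to $\tilde K(t-1,\cdot)$, and enlarge the $w$-circle to its position for time $t$. We cross the pole $w=z$ exactly when $t=s$. We cross a simple pole at $w=p_t$ exactly when $t\in I$. Hence
$$
\tilde K(t,y)=\sum_{y'\ge0}\tilde K(t-1,y')T_t(y',y)-\delta_{\mathbf x}(t,y)+c_t\,p_t^y,
$$
where $c_t$ does not depend on $y$ and vanishes for $t\in J$.

For $t\in I$ we have $p_t^y=T_t(-1,y)$. Also $\tilde K(-a,\cdot)=0$, because the $w$-circle then encloses no pole. Iterating the recursion gives
$$
\tilde K=c\,\Phi-T(\mathbf x,\cdot)-\delta_{\mathbf x},\qquad c=(c_m)_{m\in I}.
$$
At a sink, the integrand has no pole outside the $w$-circle and is $O(w^{-2})$, so $\tilde K=0$. Thus $cA=\Psi(\mathbf x,\cdot)$, and $K=\Psi A^{-1}\Phi-T$. ∎

## 3. The contours

From now on $p_m=e^{rm-\tau}$. When $rt\to\tau$, the zeros and the poles of $R_t$ fill out the sets
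$$
E_-=\overline{(0,1)\cap\textstyle\bigcup_j(e^{U_{j-1}-\tau},e^{V_j-\tau})},\qquad
E_+=\overline{(1,\infty)\cap\textstyle\bigcup_j(e^{V_j-\tau},e^{U_j-\tau})}.
$$
All zeros lie within $o(1)$ of $E_-\cup\{1\}$, and all poles lie within $o(1)$ of $E_+\cup\{1\}$. Put $E=E_-\cup E_+$. If $r\mathbf x\to(\tau,\xi)$, then $r\log G_{\mathbf x}$ is a Riemann sum for
$$
S(z)=\int_E\operatorname{sgn}(1-p)\log(z-p)\,\frac{dp}{p}-\xi\log z.
$$
The function $\operatorname{Re}S$ is single-valued, continuous on $\mathbb C\setminus\{0\}$, and invariant under conjugation. Off $E\cup\{0\}$,
$$
zS'(z)=\text{real constant}+\int_E\frac{\operatorname{sgn}(1-p)}{z-p}\,dp,\qquad e^{zS'(z)}=F(z).\tag{5}
$$
For the second identity, note that $z/(p(z-p))$ has antiderivative $-\log(1-z/p)$ in $p$, and that almost everywhere
$$
\mathbf 1_{E_-}-\mathbf 1_{E_+}=\mathbf 1_{[e^{U_0-\tau},1]}-\sum_j\mathbf 1_{[e^{V_j-\tau},e^{U_j-\tau}]}.
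$$

By (5), $|\operatorname{Im}(zS')|<\pi$ off $E$, with boundary values $\pm\pi$ at all but finitely many points of $E$. So $F<0$ at those points, which forces $\zeta\notin E$. Moreover $zS'$ is the principal logarithm of $F$. Hence $S'$ vanishes at $\zeta$ and $\bar\zeta$, and vanishes at least twice if $\zeta$ is real.

**Lemma 3.** *We have $S'=\varphi H'$, where*
$$
H'(z)=\frac{(z-\zeta)(z-\bar\zeta)}{z(z-1)},\qquad \varphi(z)=\int_E\frac{|p-1|}{|p-\zeta|^2}\,\frac{dp}{p-z}.
$$
*In particular, $\operatorname{Im}\varphi>0$ in the upper half-plane.*

*Proof.* By (5),
$$
z(z-1)S'(z)=(\text{linear function of }z)+\int_E\frac{|p-1|}{p-z}\,dp .
$$
Take the second divided difference at $\zeta,\bar\zeta,z$. On the left this is division by $(z-\zeta)(z-\bar\zeta)$. On the right it kills the linear function and turns $1/(p-z)$ into $1/\big((p-\zeta)(p-\bar\zeta)(p-z)\big)$. ∎

We record four consequences.

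- Letting $z\to0$ gives $\xi=|\zeta|^2\varphi(0)>0$. So the points in Theorem 1 are interior sites for small $r$.
- As $z\to\infty$, $zS'$ tends to a negative number. So $\operatorname{Re}S\to-\infty$.
- A bulk root is simple and is the only root in the upper half-plane. So $\kappa\ne0$ in all three cases.
- At a cusp $\varphi(\zeta)=0$, which forces $\zeta>0$. Then $\kappa=\zeta^3\varphi'(\zeta)/(\zeta-1)$ has the sign of $\zeta-1$.

**Lemma 4.** *There are piecewise smooth simple arcs $\gamma_1,\dots,\gamma_4$ from $\zeta$ to real points*
$$
e_1<e_2<0<e_3<1<e_4 .
$$
*They meet only at $\zeta$, and apart from their endpoints they lie in the open upper half-plane. Away from $\zeta$,*
$$
\operatorname{Re}S<\operatorname{Re}S(\zeta)\ \text{ on }\gamma_1\cup\gamma_3,\qquad
\operatorname{Re}S>\operatorname{Re}S(\zeta)\ \text{ on }\gamma_2\cup\gamma_4.\tag{6}
$$
*If $\zeta$ is real, then one arc $\gamma_j$ is the single point $\zeta$, where $j=2,3,4$ for $\zeta<0$, $0<\zeta<1$, $\zeta>1$ respectively. The arcs $\gamma_{j+1},\gamma_{j+2},\gamma_{j+3}$ (indices mod 4) then leave $\zeta$ at angles $\pi/6,\pi/2,5\pi/6$.*

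*Proof.* We use the level set of $\operatorname{Re}H$ through $\zeta$, where
$$
H(z)=z-|\zeta|^2\log z+|\zeta-1|^2\log(z-1).
$$

*Coordinates.* Put $\rho=|z|$ and $\sigma=|z-1|$. This identifies the closed upper half-plane minus $\{0,1\}$ with the part of the quadrant $\rho,\sigma>0$ where
$$
\sigma-\rho\le1,\qquad \rho+\sigma\ge1,\qquad \rho-\sigma\le1.\tag{7}
$$
The three *sides*, where equality holds, correspond to $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. The Jacobian is $\operatorname{Im}z/(\rho\sigma)$, so orientation is preserved.

For $c>0$, the function
$$
\psi_c(\rho)=\operatorname{sgn}(\rho-c)\sqrt{\rho^2-c^2-2c^2\log(\rho/c)}
$$
is an increasing diffeomorphism from $(0,\infty)$ onto $\mathbb R$. Put $\alpha=\psi_{|\zeta|}(\rho)$ and $\beta=\psi_{|\zeta-1|}(\sigma)$. Since $2\operatorname{Re}z=\rho^2-\sigma^2+1$,
$$
2\operatorname{Re}\big(H(z)-H(\zeta)\big)=\alpha^2-\beta^2 .
$$
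Let $\gamma_1,\dots,\gamma_4$ be, for the moment, the four rays
$$
(\alpha,\beta)=(\lambda,\lambda),\quad(-\lambda,\lambda),\quad(-\lambda,-\lambda),\quad(\lambda,-\lambda),\qquad\lambda\ge0.
$$

*Endpoints.* Along $\gamma_2,\gamma_3,\gamma_4$, the point $(\rho,\sigma)$ tends to $(0,\infty)$, $(0,0)$, $(\infty,0)$. So these rays eventually violate the first, second and third inequality in (7) respectively, while satisfying the other two strictly. Each therefore meets its own side, at a point $e_j$. Along $\gamma_1$ we have $\rho,\sigma\to\infty$ and $\rho^2-\sigma^2=O(\log(\rho+\sigma))$. So $\rho-\sigma\to0$, and all three inequalities are eventually strict.

On each side $\operatorname{Re}H$ is strictly monotone, because $H'$ does not change sign there. Thus $e_2,e_3,e_4$ are the only points of the sides with $\alpha^2=\beta^2$. It follows that $\gamma_1$ lies in the upper half-plane, and so do $\gamma_2,\gamma_3,\gamma_4$ once we stop them at $e_2,e_3,e_4$. A real $\zeta$ is itself the point $e_j$ on its side.

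*Monotonicity.* As one moves outward, the region $\alpha^2>\beta^2$ lies to the right of $\gamma_1,\gamma_3$ and to the left of $\gamma_2,\gamma_4$. By the Cauchy–Riemann equations, $\operatorname{Im}H$ increases along $\gamma_1,\gamma_3$ and decreases along $\gamma_2,\gamma_4$. On all four arcs $dH=\mathrm i\,d\operatorname{Im}H$, so Lemma 3 gives
$$
d\operatorname{Re}S=-\operatorname{Im}\varphi\;d\operatorname{Im}H .
$$
This proves (6).

Take a large circle about $0$ that encloses $\gamma_2,\gamma_3,\gamma_4$ and on which $\operatorname{Re}S<\operatorname{Re}S(\zeta)$. When $\gamma_1$ reaches this circle, continue it counterclockwise along the circle to the negative axis. This defines $e_1$.

Finally, let $\zeta$ be real. Then $H(z)-H(\zeta)\sim c(z-\zeta)^3$ with $c$ real and nonzero, so the three nontrivial arcs leave at angles $\pi/6,\pi/2,5\pi/6$. Being disjoint, they do so in the cyclic order of their endpoints. ∎

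## 4. Proof of Theorem 1

Let $\mathbf x,\mathbf y$ be among the points $\mathbf x_i$, and let $r$ be small. The letters $c,C$ denote positive constants independent of $r$.

### 4.1 Deformation and localization

Near $\zeta$ write $z=\zeta e^u$. Since $dS/du=\kappa u^{k-1}+O(u^k)$, there is a conformal coordinate $\omega=u+O(u^2)$ with
$$
S(z)-S(\zeta)=\kappa\omega^k/k .
$$
If $\zeta$ is real, then $\omega$ is real on the real axis. Fix a small disc $\Delta=\{|\omega|\le\delta\}$ that misses $E\cup\{0,1\}$, and also misses $\mathbb R$ in the bulk case. Choose it so that each nontrivial arc crosses $\partial\Delta$ once.

Inside $\Delta$, replace each nontrivial arc by the radius to its crossing point. This preserves (6), since $\operatorname{Re}(\kappa\omega^k)$ has constant sign on a radius. For small $\delta$ the angles change arbitrarily little.

In the bulk case we make one more adjustment. Near $\Delta$ we have $rG_{\mathbf x_1}'/G_{\mathbf x_1}\to S'$ uniformly. By Hurwitz's theorem, $G_{\mathbf x_1}$ has a critical point $\zeta_r\to\zeta$. We move the common endpoint of the four segments to $\zeta_r$. For real $\zeta$ we put $\zeta_r=\zeta$.

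Define three contours.

- $\Gamma$ runs along the arcs from $e_3$ through $\zeta_r$ to $e_1$, and returns along the mirror image in the lower half-plane.
- $\Gamma'$ runs from $e_4$ through $\zeta_r$ to $e_2$, and returns along the mirror image.
- $\gamma$ is the part of $\Gamma'$ from $\zeta_r$ through $e_2$ to $\bar\zeta_r$.

Among the real points not on it, $\Gamma$ winds once around those in $(e_1,e_3)$ and does not wind around the others. The same holds for $\Gamma'$ and $(e_2,e_4)$. So $\Gamma$ encloses $0$ and no pole of $R_s$, while $\Gamma'$ encloses $0$ and all zeros of $R_t$. A point of $\Gamma'\setminus\Gamma$ is joined along $\Gamma'\setminus\Gamma$ to $e_2$ or to $e_4$. Hence it is enclosed by $\Gamma$ exactly when it lies on $\gamma$.

In (4), first shrink the $z$-circle towards $0$, crossing the pole $z=w$ if $s\ge t$. Next replace the $w$-circle by $\Gamma'$. Then, for each fixed $w\in\Gamma'\setminus\Gamma$, replace the $z$-circle by $\Gamma$. The residue theorem gives
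$$
K(\mathbf x,\mathbf y)=D+\frac1{2\pi\mathrm i}\Big(\mathbf 1_{s\ge t}\oint_{|w|=|\zeta|}-\int_\gamma\Big)\frac{G_{\mathbf x}(w)}{G_{\mathbf y}(w)}\frac{dw}{w},\tag{8}
$$
where
$$
D=\frac1{(2\pi\mathrm i)^2}\int_\Gamma dz\int_{\Gamma'}dw\,\frac{G_{\mathbf x}(z)}{G_{\mathbf y}(w)}\frac1{z(z-w)}.
$$
The radius of the circle in (8) is immaterial, because $G_{\mathbf x}/G_{\mathbf y}$ is a Laurent polynomial for $s\ge t$, by (3). The contours $\Gamma,\Gamma'$ meet at nonzero angles, so $|z-w|^{-1}$ has bounded integral over $\Gamma\times\Gamma'$.

We claim that, uniformly,
$$
r\log|G_{\mathbf x}|\le\operatorname{Re}S+o(1)\ \text{ on }\Gamma,\qquad
r\log|G_{\mathbf y}|\ge\operatorname{Re}S-o(1)\ \text{ on }\Gamma'.\tag{9}
$$
Indeed, $\Gamma$ stays away from $\{0,1\}\cup E_+$, so the Riemann sum over the poles converges uniformly on it. In the sum over the zeros, replace $|z-p|$ by $\max(|z-p|,d)$ for a small $d>0$. This increases the sum, makes it converge uniformly, and changes the limiting integral by $O(d)$. Letting $d\to0$ proves the first bound. The second follows in the same way, with zeros and poles exchanged.

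By (6) and (9), the part of $D$ where $z$ or $w$ lies outside $\Delta\cup\bar\Delta$ is $O(e^{-c/r})$. Here $\bar\Delta$ is the mirror image of $\Delta$.

### 4.2 The bulk

The second $\omega$-derivative of $r\log G_{\mathbf x_1}$ tends to $\kappa$ uniformly on $\Delta$. Therefore
$$
r\log\frac{G_{\mathbf x_1}(z)}{G_{\mathbf x_1}(\zeta_r)}=\big(\kappa/2+o(1)\big)\big(\omega-\omega(\zeta_r)\big)^2\quad\text{on }\Delta .
$$
The four segments converge to radii on which (6) holds. By (3), the ratios $|G_{\mathbf x_i}/G_{\mathbf x_1}|$ are bounded above and below on $\Delta\cup\bar\Delta$. Parametrizing the segments by length, we get
$$
|D|\le C\int_0^\infty\!\!\int_0^\infty \frac{e^{-c(\lambda^2+\lambda'^2)/r}}{\lambda+\lambda'}\,d\lambda\,d\lambda'+O(e^{-c/r})=O(\sqrt r).
$$

Again by (3), $G_{\mathbf x}(w)/G_{\mathbf y}(w)\to(w-1)^{s-t}w^{y-x}$. The single integral in (8) runs from $\bar\zeta_r$ to $\zeta_r$, across the positive axis if $s\ge t$ and across the negative axis otherwise. Hence
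$$
K(\mathbf x,\mathbf y)\to(-1)^{s-t}B_\zeta(\mathbf x-\mathbf y).
$$
The signs cancel in determinants, which proves (a).

### 4.3 The frozen boundary and the cusps

Now $\zeta$ is real. Put $\varsigma=\operatorname{sgn}\zeta$. Replace each $G_{\mathbf x}$ by $G_{\mathbf x}/G_{\mathbf x}(\zeta)$. This conjugates the kernel and does not change its determinants. It multiplies $D$ by $e^{o(1/r)}$, so the localization in §4.1 remains valid. Let $(Y,X)$ and $(Y',X')$ be the scaled coordinates of $\mathbf x$ and $\mathbf y$. We use the same letters for their limits.

If $\zeta>0$, then $\gamma$ can be deformed to the clockwise circle $|w|=\zeta$. If $\zeta<0$, then $\gamma$ is a point, and by inclusion–exclusion the holes have kernel $\delta_{\mathbf x\mathbf y}-K$. For $s=t$ the circle in (8) contributes exactly $\delta_{\mathbf x\mathbf y}$. In both cases, therefore, $\mathcal P^*$ has kernel
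$$
K^*=\varsigma D-\frac{\mathbf 1_{\varsigma s<\varsigma t}}{2\pi}\int_{-\pi}^{\pi}\frac{G_{\mathbf x}}{G_{\mathbf y}}(\zeta e^{\mathrm i\theta})\,d\theta.\tag{10}
$$
By (2) and the hypothesis on the times, $\varsigma s<\varsigma t$ is equivalent to $Y>Y'$ for the limiting values.

**Local expansion.** On $\Delta$ the Riemann sums have smooth summands, so their errors are $O(r)$. Using (3) for the steps between times $\lfloor\tau/r\rfloor$ and $s$, we get
$$
r\,\frac{zG_{\mathbf x}'(z)}{G_{\mathbf x}(z)}=zS'(z)+\ell(z)-(rx-\xi)+O(r),
$$
where $\eta=rs-\tau=O(r/\varepsilon^2)$ and
$$
\ell(z)=\int_0^\eta\frac{z\,d\eta'}{z-e^{\eta'}}=\log\frac{1-z}{1-ze^{-\eta}}
=\ell(\zeta)-\frac{\zeta\,\eta\,u}{(1-\zeta)^2}\big(1+O(|\eta|+|u|)\big).
$$
Integrate in $u$ and use (2):
$$
\log G_{\mathbf x}(z)=\frac{\kappa\omega^k}{kr}+\frac{Yu^2}{2\varepsilon^2}\big(1+O(|\eta|+|u|)\big)-\frac{Xu}{\varepsilon}+O(|u|).
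$$
With $\omega=\varepsilon Z$ this reads
$$
\log G_{\mathbf x}(z)=P(Z)+YZ^2/2-XZ+\text{error},\qquad P(Z)=\frac{\kappa\varepsilon^k}{r}\,\frac{Z^k}{k}.\tag{11}
$$
The error tends to $0$ for fixed $Z$ and is $O(1+|Z|^2)$ uniformly on $\Delta$. By the consequences of Lemma 3, $P=P_k$, except that $P=-P_4$ at a cusp with $\zeta>1$.

**The single integral.** Suppose $Y>Y'$, so that $|s-t|\ge c\varepsilon^{-2}$. By (3), the modulus of the integrand in (10) is a product of $|s-t|$ factors
$$
\Big|\frac{\zeta e^{\mathrm i\theta}-p}{\zeta-p}\Big|^{-\varsigma}=\Big(1+\frac{4\zeta p\sin^2(\theta/2)}{(\zeta-p)^2}\Big)^{-\varsigma/2}\le e^{-c\theta^2},\qquad p=1+o(1).
$$
Substitute $\theta=\varepsilon\lambda$. By (11) and dominated convergence, the second term of (10), divided by $|\varepsilon|$, tends to
$$
-\frac1{2\pi}\int_{\mathbb R}e^{-(Y-Y')\lambda^2/2-\mathrm i(X-X')\lambda}\,d\lambda .
$$
This is the Gaussian term in (1).

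**The double integral.** By Lemma 4, near $\zeta$ the oriented product $\Gamma\times\Gamma'$ has the form
$$
\begin{cases}
L_{\pi/2}\times(L_{5\pi/6}-L_{\pi/6}),&0<\zeta<1,\\
(L_{\pi/6}-L_{5\pi/6})\times L_{\pi/2},&\zeta<0\text{ or }\zeta>1,
\end{cases}\tag{12}
$$
up to the small change of angles made in §4.1. For $\zeta<0$ both factors are actually reversed, which leaves the product unchanged.

Put $Z=\omega(z)/\varepsilon$ and $W=\omega(w)/\varepsilon$, so that $z-\zeta\sim\zeta\varepsilon Z$. A half-turn reverses $L_{\pi/2}$ and preserves $L_{5\pi/6}-L_{\pi/6}$. So (12) also describes the contours in $(Z,W)$, up to the sign $\operatorname{sgn}(\zeta\varepsilon)$. Moreover,
$$
\frac{dz\,dw}{z(z-w)}=\varepsilon\,\frac{dZ\,dW}{Z-W}\big(1+O(|\varepsilon Z|+|\varepsilon W|)\big).
$$
The total prefactor in $\varsigma D$ is thus $\varsigma\operatorname{sgn}(\zeta\varepsilon)\,\varepsilon=|\varepsilon|$.

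The directions of the rays do not depend on $r$. By (6), $\operatorname{Re}P<0$ on the $Z$-rays and $\operatorname{Re}P>0$ on the $W$-rays. By (11), the integrand is dominated by the integrable function
$$
\frac{Ce^{-c|Z|^k-c|W|^k}}{|Z|+|W|}.
$$
So $\varsigma D/|\varepsilon|$ converges to the double integral in (1), taken over these rays and with $P$ in place of $P_k$.

By Cauchy's theorem we may rotate each ray to the middle of its sector of constant sign of $\operatorname{Re}P$. No $Z$-ray crosses a $W$-ray, since their sectors are disjoint.

- **$k=3$.** The $Z$-rays near $\pi/6$ or $\pi/2$ go to $\pi/3$, and those near $5\pi/6$ go to $\pi$. The $W$-rays near $\pi/2$ or $5\pi/6$ go to $2\pi/3$, and those near $\pi/6$ go to $0$. The paths $L_0$ and $L_\pi$ retrace themselves and contribute nothing. Both lines of (12) become $C_3\times C_3'$.
- **$k=4$, $0<\zeta<1$.** The first line of (12) becomes $C_4\times C_4'$.
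- **$k=4$, $\zeta>1$.** The second line becomes $(-C_4')\times C_4$, and $P=-P_4$. Exchanging the names of $Z$ and $W$ gives the double integral in $K_4(-Y',-X';-Y,-X)$. The Gaussian term is unchanged by this substitution of arguments.

Thus $K^*/|\varepsilon|$ tends to $K_k(Y,X;Y',X')$ in the first two cases, and to $K_4(-Y',-X';-Y,-X)$ in the third. Determinants are invariant under transposition, so (b) follows. ∎

## 5. The shape of the frozen boundary

For completeness we recover the accompanying statement of [OR07] that the frozen boundary is algebraic in exponential coordinates and has one cusp per outer corner.

A multiple root $\zeta$ means that the line $y\mapsto e^\xi(1-e^{-\tau}y)$ is tangent to the graph of $f$ at $y=e^\tau\zeta$. So the frozen boundary is the rational curve
$$
(e^\xi,e^{\xi-\tau})=\big(f(y)-yf'(y),\,-f'(y)\big),
$$
whose velocity is $-f''(y)\,(y,1)$. The zeros and poles of $f$ interlace, so
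$$
\frac1{f(y)}=\sum_{j=0}^N\frac{d_j}{e^{U_j}-y},\qquad f(y)=(\text{linear function})+\sum_{j=1}^N\frac{c_j}{y-e^{V_j}},\qquad c_j,d_j>0 .
$$
The first formula shows that $f'<0$ and that $e^\tau=y-f/f'$ is a weighted mean of the $e^{U_j}$. Hence every real $y$ other than a pole gives a real point $(\tau,\xi)$ with $U_0\le\tau\le U_N$. The second shows that $f''$ decreases from $+\infty$ to $-\infty$ between consecutive poles, with $f'''<0$, and has no other real zeros. The curve therefore has exactly $N-1$ cusps.

For special shapes a cusp of this curve coincides with a turning point. There is then no triple critical point, and Theorem 1 does not apply; see [DJM] for such points.

## References

- [A] A. Aggarwal, *Correlation functions of the Schur process through Macdonald difference operators*, arXiv:1401.6979.
- [BFPS] A. Borodin, P. L. Ferrari, M. Prähofer, T. Sasamoto, *Fluctuation properties of the TASEP with periodic initial configuration*, J. Stat. Phys. 129 (2007).
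- [BMRT] C. Boutillier, S. Mkrtchyan, N. Reshetikhin, P. Tingley, *Random skew plane partitions with a piecewise periodic back wall*, Ann. Henri Poincaré 13 (2012), 271–296.
- [BR] A. Borodin, E. Rains, *Eynard–Mehta theorem, Schur process, and their Pfaffian analogs*, J. Stat. Phys. 121 (2005).
- [CP] M. Capitaine, S. Péché, *Fluctuations at the edges of the spectrum of the full rank deformed GUE*, arXiv:1402.2262.
- [DJM] E. Duse, K. Johansson, A. Metcalfe, *The Cusp-Airy process*, arXiv:1510.02057.
- [DLLS] A. Dijksma, H. Langer, A. Luger, Yu. Shondin, *A factorization result for generalized Nevanlinna functions of the class $N_\kappa$*, Integral Equations Operator Theory 36 (2000).
- [DM] E. Duse, A. Metcalfe, *Universal edge fluctuations of discrete interlaced particle systems*, arXiv:1701.08535.
- [FS] P. L. Ferrari, H. Spohn, *Step fluctuations for a faceted crystal*, J. Stat. Phys. 113 (2003).
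- [J] K. Johansson, *Discrete polynuclear growth and determinantal processes*, Comm. Math. Phys. 242 (2003).
- [M] S. Mkrtchyan, *Scaling limits of random skew plane partitions with arbitrarily sloped back walls*, arXiv:1001.4303.
- [NV] T. Neuschel, M. Venker, *Boundary asymptotics of non-intersecting Brownian motions: Pearcey, Airy and a transition*, arXiv:2212.03816.
- [OR03] A. Okounkov, N. Reshetikhin, *Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram*, J. Amer. Math. Soc. 16 (2003), 581–603.
- [OR07] A. Okounkov, N. Reshetikhin, *Random skew plane partitions and the Pearcey process*, Comm. Math. Phys. 269 (2007), 571–609; arXiv:math/0503508.
- [P] L. Petrov, *Asymptotics of random lozenge tilings via Gelfand–Tsetlin schemes*, Probab. Theory Related Fields 160 (2014), 429–487.
- [PS] M. Prähofer, H. Spohn, *Scale invariance of the PNG droplet and the Airy process*, J. Stat. Phys. 108 (2002), 1071–1106.
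- [TW] C. A. Tracy, H. Widom, *The Pearcey process*, Comm. Math. Phys. 263 (2006).
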